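# Reductive subgroups with finitely many orbits on isotropic flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $G=\mathrm{Sp}_N(\mathbb C)$, $N\ge4$, and $G=\mathrm{SO}_N(\mathbb C)$, $N\ge7$, we determine all connected reductive subgroups $K$ and all parabolic subgroups $P$ such that $K\backslash G/P$ is finite.

## 1. Introduction

All groups and varieties below are algebraic over $\mathbb C$.

Let $K\subset G$ be connected reductive groups and let $X=G/P$ be a flag variety. We say that $K$ is *finite on* $X$ if it has finitely many orbits there. A subgroup that is finite on the full flag variety is called *spherical*. Such a subgroup is finite on every $X$.

**Problem 1.1.** For a simple group $G$, find all pairs $(K,X)$ such that $K$ is finite on $X$.

This is the reductive–parabolic case of the double coset problem surveyed by Seitz [Se]. The closest results known to us are the following.

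1) For $G=\mathrm{SL}_N$, irreducible subgroups finite on a Grassmannian were classified in [Kac, GLMS]. Reducible linear groups with finitely many orbits were studied in [KKY].

2) For classical $G$, Duckworth [Du] treated subgroups of maximal rank, in any characteristic.

3) Rizzoli [R1, R2] treated irreducible simple subgroups on isotropic lines and planes, together with certain tensor products, also in any characteristic. The existence of a dense orbit was studied in [Ki, R3].

4) Avdeev and Petukhov [AP1, AP2] classified the spherical actions on flag varieties of classical groups. These form a proper subclass of the finite ones.

We solve Problem 1.1 for the groups of types $B$, $C$, $D$, with no restriction on $K$ or $X$. Exceptional groups $G$ and positive characteristic are not considered.

Attached to $X$ is its Richardson nilpotent orbit $\mathcal N(X)$. If $\mathcal N(Y)\subset\overline{\mathcal N(X)}$, then finiteness on $X$ implies finiteness on $Y$; this follows from a theorem of Aizenbud and Gourevitch [AG]. One may therefore begin with the smallest Richardson orbits and move upwards. This strategy was introduced for spherical actions in [AP1].

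Let $V$ be a symplectic or orthogonal space of dimension $N$, and let $G=\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$. A flag variety of *type* $\mathbf a=(a_1,\dots,a_s)$, $s\ge1$, consists of isotropic flags $0=U_0\subset\dots\subset U_s$ with $\dim U_i/U_{i-1}=a_i>0$. If this set has two components, we take either one. We write $X_j(V)$ for type $(j)$ and put
$$k=a_1+\dots+a_s,\qquad \delta(X)=\min(k,\ N-2\max a_i).$$
Thus $\delta(X)\ge2$ unless $X$ consists of lines or of maximal isotropic subspaces.

Subgroups are listed up to conjugacy in the full isometry group, with the following conventions.

- $K_1\times K_2$ acts on an orthogonal sum and $K_1\otimes K_2$ on a tensor product. The factor $\mathrm{SO}_1$ indicates a trivial line.
- $\mathrm{GL}_m$ and $\mathrm{SL}_m$ act on $\mathbb C^m\oplus(\mathbb C^m)^*$.
- $G_2$, $\mathrm{Spin}_7$, $\mathrm{Spin}_9$ act in dimensions $7$, $8$, $16$, and $S^d\mathrm{SL}_2$ acts on binary forms of degree $d$.
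- $M_m=\mathrm{Sp}_{2m}\otimes\mathrm{Sp}_2$, and $T$ is a maximal torus of $\mathrm{Sp}_2$.

A *block* is a minimal nonzero nondegenerate $K$-submodule of $V$. It is irreducible or has the form $W\oplus W^*$ with $W$ irreducible. The space $V$ is an orthogonal sum of blocks.

**Theorem 1.2.** Let $G=\mathrm{Sp}_{2n}$, $n\ge2$.

(a) $K$ is finite on $\mathbb P(V)$ if and only if $K=K_0\times\mathrm{Sp}_{2n_1}\times\dots\times\mathrm{Sp}_{2n_r}$, $r\ge0$, where $K_0$ is absent or is one of:

- $\mathrm{GL}_m$ with $m\ge1$, or $\mathrm{SL}_m$ with $m\ge3$;
- $\mathrm{Sp}_{2m}\otimes\mathrm{SO}_l$, $l\ge2$, with $m=1$ or $l\le3$;
- $\mathrm{Sp}_2\otimes G_2$, $\mathrm{Sp}_2\otimes\mathrm{Spin}_7$, $S^3\mathrm{SL}_2$;
- $\mathrm{Sp}_6$, $\mathrm{SL}_6$, $\mathrm{Spin}_{11}$, $\mathrm{Spin}_{12}$, $E_7$, acting irreducibly in dimensions $14,20,32,32,56$.

(b) $K$ is finite on $X_n(V)$ if and only if $K=\mathrm{Sp}_2\otimes\mathrm{SO}_3$ or $K=K'\times\mathrm{Sp}_{2b}$, $b\ge0$, where $K'$ is spherical in $\mathrm{Sp}_{2n-2b}$ or equals $S^3\mathrm{SL}_2$.

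(c) If $\delta(X)\ge2$, then $K$ is finite on $X$ if and only if $K$ is spherical, or $K=\mathrm{SL}_n$ and $2k<n$.

**Theorem 1.3.** Let $G=\mathrm{SO}_N$, $N\ge3$. Then $K$ is finite on the quadric $X_1(V)$ if and only if $\dim V/\!\!/K\le2$ and none of the following holds:

1. $K$ acts on some block as $\mathrm{Sp}_{2m}\otimes1$, $m\ge1$;
2. $K$ acts on two blocks as $\mathrm{Sp}_{2m}\otimes T$ and $\mathrm{Sp}_{2l}\otimes T$, and its center is one-dimensional;
3. $V=W\oplus W^*$, where $(K,W)$ is $(\mathrm{Spin}_{10},\mathbb C^{16})$ or $(\mathrm{SL}_2\otimes\mathrm{SL}_m,\mathbb C^2\otimes\mathbb C^m)$ with $m=3,4$.

The groups with $\dim V/\!\!/K\le2$ are listed in §5.

**Theorem 1.4.** Let $G=\mathrm{SO}_N$, $N\ge6$, and $\delta(X)\ge2$. Then $K$ is finite on $X$ if and only if $K$ is spherical or $(K,X)$ occurs in Table 1.

*Table 1*

| No. | $K$ | Condition on $X$ |
|---|---|---|
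| 1 | $\mathrm{SL}_m$ ($m$ even), $\mathrm{SL}_m\times\mathrm{SO}_1$ | $2k<m$ |
| 2 | $G_2\times\mathrm{SO}_2$ | $s=1$ or $\mathbf a=(1,1)$ |
| 3 | $G_2\times\mathrm{SO}_b$, $b\ge3$ | $\delta=2$ |
| 4 | $\mathrm{Spin}_7\times\mathrm{SO}_3$ | $s\le2$ or $\mathbf a=(1,1,1)$ |
| 5 | $\mathrm{Spin}_7\times\mathrm{SO}_b$, $b\ge4$ | $\delta\le3$ |
| 6 | $G_2\times G_2$, $G_2\times\mathrm{Spin}_7$ | $k=2$ |
| 7 | $\mathrm{Spin}_7\times\mathrm{Spin}_7$ | $k\le3$ |
| 8 | $M_3$ | $k=2$ or $\mathbf a=(3),(5),(1,5),(5,1)$ |
| 9 | $M_m$ ($m\ge4$), $\mathrm{Spin}_9$, $M_2\times\mathrm{SO}_1$ | $k=2$ or $\mathbf a=(3)$ |
| 10 | $M_m\times\mathrm{SO}_1$ ($m\ge3$), $\mathrm{Spin}_9\times\mathrm{SO}_1$ | $k=2$ |

For $N=2n$ the maximal isotropic subspaces of an orthogonal space form two *spinor varieties*. Each is $\mathrm{SO}_{2n-1}$-isomorphic to $X_{n-1}(\mathbb C^{2n-1})$, so odd $N$ reduces to even $N$ by adding a trivial line. For $N=8$, triality reduces the question to Theorem 1.3. The next theorem therefore completes the classification.

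**Theorem 1.5.** Let $G=\mathrm{SO}_{2n}$, $n\ge5$. The groups finite on both spinor varieties are exactly the following:

1. $K'\times\mathrm{SO}_b$, $b\ge0$, where $K'$ is spherical in $\mathrm{SO}_{2n-b}$ or is one of $S^4\mathrm{SL}_2$, $G_2\times\mathrm{SO}_2$, $\mathrm{Spin}_7\times\mathrm{SO}_3$, $M_2\times\mathrm{SO}_1$;
2. $M_3$, $M_3\times\mathrm{SO}_2$, $M_3\times\mathrm{SO}_1\times\mathrm{SO}_1$;
3. $\mathrm{Spin}_7\times H$ with $H=\mathrm{GL}_2,\mathrm{GL}_3,\mathrm{SL}_3$, and $G_2\times\mathrm{GL}_2\times\mathrm{SO}_1$;
4. the irreducible subgroups $\mathrm{SO}_5\subset\mathrm{SO}_{10}$ and $\mathrm{PSp}_6\subset\mathrm{SO}_{14}$;
5. the codimension one subgroups of $\mathrm{GL}_{n-1}\times\mathrm{SO}_2$ containing $\mathrm{SL}_{n-1}$, except $\mathrm{SL}_{n-1}\times\mathrm{SO}_2$ for odd $n$ and $\mathrm S(\mathrm{GL}_{n-1}\times\mathrm{GL}_1)$ for even $n$.

The groups finite on exactly one spinor variety are:

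6. $\mathrm{SL}_n$ and $\mathrm S(\mathrm{GL}_{n-1}\times\mathrm{GL}_1)$ for even $n$;
7. $M_4$, $\mathrm{Spin}_9$, and $\mathrm{Spin}_7\times H$ with $H=\mathrm{GL}_4,\mathrm{Spin}_7,M_2$.

In particular, $\mathrm{SL}_{\lfloor N/2\rfloor}$ is the only nonspherical subgroup that can be finite on flags with $s\ge4$.

In §2 we prove the finiteness criteria, and in §3 we express them in terms of partitions. Auxiliary statements are collected in §4 and the classifications we quote in §5. The four theorems are proved in §6. Appendix A contains the weight computations.

### Notation

Gothic letters denote Lie algebras. Orthogonal complements in $\mathfrak g$ refer to the trace form, which also identifies $\mathfrak g$ with $\mathfrak g^*$. For a group $S$, we write $X^S$ for the fixed locus and $K^S$ for the identity component of the centralizer. Partitions are ordered by dominance, $\mu^\top$ is the transpose of $\mu$, and parts equal to $1$ are omitted from Jordan types.

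## 2. Finiteness and nilpotent orbits

In this section $G$ is any connected reductive group. The moment map $\Phi\colon T^*X\to\mathfrak g$ is proper with image $\overline{\mathcal N(X)}$. For a torus $S\subset G$, each component $F$ of $X^S$ is a flag variety of $G^S$. Moreover $(T^*X)^S=T^*(X^S)$, so $\mathcal N(F)\subset\overline{\mathcal N(X)}$.

An *obstruction* for $K$ is a nilpotent element $x\in\mathfrak k^\perp$ with $0\notin\overline{Kx}$.

**Theorem 2.1.** The following conditions are equivalent:

(a) $K$ is finite on $X$;

(b) $\overline{\mathcal N(X)}$ contains no obstruction for $K$;

(c) $\dim F\le\dim K^S/S$ for every torus $S\subset K$ and every component $F$ of $X^S$.

We use this theorem as a tool and claim no priority for it. The argument for (a)⇒(c) is Richardson's [Ri], and that for (b)⇒(a) follows Petukhov's isotropy argument [Pe].

*Proof.* (a)⇒(c). For $y\in X^S$ we have $(\mathfrak ky)^S=\mathfrak k^Sy$. Hence $Ky\cap X^S$ is a finite union of $K^S$-orbits, and $K^S/S$ has an open orbit in $F$.

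(c)⇒(b). If (b) fails, choose a nonzero $x\in\overline{\mathcal N(X)}\cap\mathfrak k^\perp$ with $Kx$ closed. The stabilizer $K_x$ is reductive. If $S$ is a maximal torus of it, then $x$ has finite stabilizer in $Z=K^S/S$. By Borel's theorem $S$ fixes a point $z\in\Phi^{-1}(x)$, and $z\in T^*F$ for some $F$.

The moment map of $Z$ vanishes at $z$. So $T_z(Zz)$ and the Euler vector at $z$ span an isotropic subspace of $T_z(T^*F)$. The Euler vector is not tangent to $Zz$, because some homogeneous $K$-invariant of positive degree is nonzero at $x$. Thus $\dim Z+1\le\dim F$.

(b)⇒(a). The set $\Lambda=\Phi^{-1}(\mathfrak k^\perp)$ is the union of the conormal bundles of the $K$-orbits. It suffices to prove $\dim\Lambda\le\dim X$.

For a one-parameter subgroup $\gamma$ of $K$, let $\mathfrak n_\gamma\subset\mathfrak g$ be the sum of its positive weight spaces. Put $\Lambda_\gamma=\Lambda\cap\Phi^{-1}(\mathfrak n_\gamma)$. By (b) and the Hilbert–Mumford criterion, finitely many sets $K\Lambda_\gamma$ cover $\Lambda$.

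Now $\Phi^{-1}(\mathfrak n_\gamma)$ is the union of the conormal bundles of the finitely many orbits of a parabolic subgroup. Hence the canonical $1$-form vanishes on $\Lambda_\gamma$. This form is $K$-invariant and vanishes on the $K$-orbits in $\Lambda$. It therefore vanishes generically on each component of $K\Lambda_\gamma$, which gives the bound. ∎

**Corollary 2.2.** If $\mathcal N(Y)\subset\overline{\mathcal N(X)}$ and $K$ is finite on $X$, then $K$ is finite on $Y$.

## 3. The partial order for isotropic flag varieties

From now on $G=\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$. Let $\lambda(X)$ be the Jordan type of $\mathcal N(X)$. Let $\hat{\mathbf a}$ be the partition with parts $N-2k,a_1,a_1,\dots,a_s,a_s$.

By [CM, §§6.3, 7.3], $\lambda(X)$ is the largest Jordan type of $\mathfrak g$ dominated by $\hat{\mathbf a}^\top$. For a Jordan type $\mu$ of $\mathfrak g$ it follows that
$$\lambda(X)\ge\mu\iff\hat{\mathbf a}\le\mu^\top.\tag{3.1}$$
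In particular, whenever the indicated types occur in $\mathfrak g$,
$$\lambda(X)\ge(2^j)\iff 2k\ge j,\qquad\lambda(X)\ge(3^j)\iff\delta(X)\ge j.\tag{3.2}$$
The closure order is the dominance order, except that the two orbits of one very even type in $\mathfrak{so}_N$ are incomparable [CM, §6.2].

We say that $K$ is *obstructed at* $\mu$ if it has an obstruction of type at most $\mu$. Then neither $K$ nor any of its subgroups is finite on an $X$ with $\lambda(X)\ge\mu$, except possibly when $G$ is orthogonal and $\lambda(X)=\mu$ is very even.

**Lemma 3.1.** Let $S$ be a reductive group of isometries normalizing $K$. If $K^S$ is not finite on a flag variety $Y$ of $G^S$, then $K$ is obstructed at the Jordan type $\lambda(Y)$ of $\mathcal N(Y)$ in $V$.

*Proof.* Theorem 2.1 gives a nonzero $x\in\overline{\mathcal N(Y)}$ orthogonal to $\mathfrak k^S$ with $K^Sx$ closed. Being $S$-fixed, $x$ is orthogonal to $\mathfrak k$. The orbit $Kx$ is closed by Luna's criterion [Lu2], applied to $K\rtimes S$. ∎

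If $S$ is a torus with weight spaces $V_\chi$, then $Y$ is a product. It has an isotropic flag variety of $V_0$ as one factor, and an ordinary flag variety of $V_\chi$ for each pair $\pm\chi\ne0$. An ordinary factor with steps $\mathbf b$ contributes two copies of $\mathbf b^\top$ to $\lambda(Y)$.

## 4. Auxiliary results

The first lemma is a form of the reduction used in [Du].

**Lemma 4.1.** Let $N=2n$, and let $V=V'\perp V''$ be $K$-stable, with dimensions $N'$ and $N''>0$. Let $K'$ be the image of $K$ in $\mathrm{GL}(V')$. If $K$ is finite on $X_n(V)$, then $K'$ is finite on every $X_j(V')$ with $N'-2j\le N''$. The converse holds if $K=K'\times\mathrm{Sp}(V'')$ or $K=K'\times\mathrm{SO}(V'')$.

*Proof.* A maximal isotropic subspace $U$ amounts to the subspaces $R'=U\cap V'$, $R''=U\cap V''$ and an anti-isometry $R'^\perp/R'\to R''^\perp/R''$. So the subspaces $R'$ that occur are those with $N'-2\dim R'\le N''$. By Witt's theorem the isometry group of $V''$ is transitive on the $U$ with given $R'$. In the orthogonal case a reflection of $V''$ exchanges the spinor varieties. ∎

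**Lemma 4.2.** Let $K=\mathrm{SL}_m$ in $\mathrm{Sp}_{2m}$, in $\mathrm{SO}_{2m+1}$, or in $\mathrm{SO}_{2m}$ with $m$ even. Then $K$ is finite on $X$ if and only if $2k<m$, with one addition: in the last case it is finite on exactly one spinor variety.

*Proof.* The group $\mathrm{GL}_m=\mathrm{GL}(W)$ is spherical. So $K$ is finite on $X$ if $\det$ has infinite image on every stabilizer.

If $2k<m$, there are $w\in W$ and $\xi\in W^*$ orthogonal to $U_s$ with $\xi(w)=1$. The torus scaling $w$ and $\xi$ inversely fixes the flag. The same kind of torus fixes any maximal isotropic subspace containing $w$. For even $m$ this covers the spinor variety of $\mathrm{SO}_{2m}$ not containing $W$.

Conversely, graphs of maps $W\to W^*$ carry the invariant $\det$ in the symplectic case, and the Pfaffian in the orthogonal case with $m$ even. This gives an obstruction at $(2^m)$, which persists in $\mathrm{SO}_{2m+1}$. For odd $m$, the inclusion $\mathrm{SL}_m\subset\mathrm{SL}_{m+1}$ shows that $K$ is not finite on $X_m(\mathbb C^{2m+1})$, whose type is $(3,2^{m-1})$. In each case (3.1) becomes $2k\ge m$. ∎

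In the rest of this section all spaces are orthogonal. Call $r>0$ *admissible* for $K$ if $\mathfrak k^\perp$ contains an element $A$ of rank $r$ with $A^3=A$.

**Lemma 4.3.** If $r$ is admissible for $K_1$ and $K_2$, then $K_1\times K_2$ is obstructed at $(2^r)$.

*Proof.* Identify the images of $A_1$ and $A_2$ by an isometry intertwining them. On the sum of these images take
$$x=\begin{pmatrix}A&iA\\ iA&-A\end{pmatrix},$$
and extend it by zero. Then $x\perp\mathfrak k_1\oplus\mathfrak k_2$, $x^2=0$, and $x$ has rank $r$. The trace of the square of its first diagonal block is an invariant with value $r\ne0$. ∎

We shall use these admissible numbers:

- $4i\le2m$ for $\mathrm{GL}_m$, given by elements of $\wedge^2W\oplus\wedge^2W^*$;
- $6$ for $G_2$, given by a cross product operator, and $8$ for $\mathrm{Spin}_7$, given by Clifford multiplication;
- $4$ for $M_2$, given by $\frac12(\gamma_1\otimes\sigma_1+\gamma_2\otimes\sigma_2)$, where $\gamma_i$ and $\sigma_i$ are Clifford generators for $\mathrm{Spin}_5$ and $\mathrm{Spin}_3$;
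- $r+2$ for $K\times\mathrm{SO}_1$ if $r<N$ is admissible for $K$, by adding a rotation generator in a plane through the new line.

**Lemma 4.4.** Let $K_1\subset\mathrm{SO}(V_1)$ be $G_2$ or $\mathrm{Spin}_7$, let $K_2\subset\mathrm{SO}(V_2)$ be spherical, and let $\dim V_1+\dim V_2$ be even. Then $K_1\times K_2$ has finitely many orbits on maximal isotropic subspaces $U$ with $U\cap V_1\ne0$.

*Proof.* The group $K_1$ is transitive on isotropic lines, so we may assume that $U$ contains a fixed line $\ell\subset V_1$. The stabilizer of $\ell$ induces a parabolic subgroup on $V_1'=\ell^\perp/\ell$, with Levi factor $\mathrm{GL}_2\subset\mathrm{SO}_5$ or $\mathrm{GL}_3\subset\mathrm{SO}_6$. Let $B$ be a Borel subgroup in it.

Describe $U/\ell$ by a triple $(R_1,R_2,\varphi)$ as in Lemma 4.1. There are finitely many $B$-orbits of $R_1$, and $B_{R_1}$ induces a Borel subgroup on $R_1^\perp/R_1$. Transporting its flag by $\varphi$ gives an isotropic flag in $V_2$ starting with $R_2$. For fixed $R_1$, this flag determines the $B_{R_1}$-orbit of $U/\ell$ up to finitely many choices. Finally, $K_2$ has finitely many orbits on such flags. ∎

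The next three propositions are proved in Appendix A.

**Proposition 4.5.** (a) Each of the groups
$$G_2\times\mathrm{SO}_2,\quad G_2\times\mathrm{SO}_b\ (b\ge3),\quad\mathrm{Spin}_7\times\mathrm{SO}_3,\quad\mathrm{Spin}_7\times\mathrm{SO}_b\ (b\ge4)$$
is finite on $X$ if and only if $\lambda(X)\not\ge\mu$, where $\mu=(5,2,2)$, $(3^3)$, $(7,2,2)$, $(3^4)$ respectively.

(b) The groups $G_2\times G_2$ and $G_2\times\mathrm{Spin}_7$ are finite on type $(1,1)$. The group $\mathrm{Spin}_7\times\mathrm{Spin}_7$ is finite on type $(1,1,1)$.

**Proposition 4.6.** Let $H=M_m$ with $m\ge2$, or let $H=\mathrm{Spin}_9$ and put $m=4$.

(a) $H\times\mathrm{SO}_1$ is finite on type $(1,1)$. Both $H$ and $M_2\times\mathrm{SO}_1$ are finite on type $(3)$.

(b) For $m\le3$, $H\times\mathrm{SO}_1\times\mathrm{SO}_1$ is finite on both spinor varieties. For $m=4$, $H$ is finite on exactly one.

(c) $H$ is obstructed at $(4,4)$ if $m\ge3$, at $(3^4)$ if $m=3$, and at $(2^8)$ if $m\ge4$. The group $H\times\mathrm{SO}_1$ is obstructed at $(5,2,2)$ if $m=2$ and at $(3^3)$ if $m\ge3$.

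**Proposition 4.7.** The groups $\mathrm{Sp}_2\otimes\mathrm{SO}_3\subset\mathrm{Sp}_6$, $\mathrm{SO}_5\subset\mathrm{SO}_{10}$ and $\mathrm{PSp}_6\subset\mathrm{SO}_{14}$, all acting irreducibly, have finitely many orbits on maximal isotropic subspaces.

## 5. Known classifications

**(K1) Spherical subgroups** [Kr]. In $\mathrm{Sp}_{2n}$ these are $\mathrm{Sp}_{2a}\times\mathrm{Sp}_{2b}$ ($b\ge0$), $\mathrm{GL}_1\times\mathrm{Sp}_{2n-2}$ and $\mathrm{GL}_n$. In $\mathrm{SO}_N$ they are:

- $\mathrm{SO}_a\times\mathrm{SO}_b$, $b\ge0$;
- $H$ and $H\times\mathrm{SO}_1$ for $H=\mathrm{GL}_m,G_2,\mathrm{Spin}_7$;
- $\mathrm{SL}_m$ with $m$ odd, $M_2$, and $\mathrm{Spin}_7\times\mathrm{SO}_2$.

For orthogonal $V$, the number $\dim V/\!\!/K$ equals the cohomogeneity of the compact form of $K$ on the real form of $V$. It is at least the number of blocks.

**(K2) Cohomogeneity one** [On]. The groups are $\mathrm{SO}_N$, $\mathrm{GL}_m$ and $\mathrm{SL}_m$ ($m\ge3$), $G_2$, $\mathrm{Spin}_7$, $\mathrm{Spin}_9$, and $\mathrm{Sp}_{2m}\otimes J$ with $m\ge1$ and $J=1,T,\mathrm{Sp}_2$.

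**(K3) Cohomogeneity two** [HL, St]. If $V$ is one block, then $K$ is one of the following.

- The isotropy group of an irreducible symmetric space of rank two. These are $\mathrm{SO}_2\otimes\mathrm{SO}_m$ ($m\ge3$); $\mathrm{GL}_2\otimes\mathrm{GL}_m$ on $W\oplus W^*$ ($m\ge3$); $\mathrm{Sp}_4\otimes\mathrm{Sp}_{2m}$ ($m\ge2$); and the pairs $(K,N)=(\mathrm{SO}_3,5)$, $(\mathrm{SL}_3,8)$, $(\mathrm{SO}_4,8)$, $(\mathrm{SO}_5,10)$, $(G_2,14)$, $(\mathrm{Sp}_6,14)$, $(\mathrm{GL}_5,20)$, $(F_4,26)$, $(\mathbb C^\times\mathrm{Spin}_{10},32)$.
- One of their subgroups $\mathrm{SO}_2\otimes G_2$, $\mathrm{SO}_2\otimes\mathrm{Spin}_7$, $\mathrm{SL}_2\otimes\mathrm{SL}_m$ ($m\ge3$), $\mathrm{SL}_5$, $\mathrm{Spin}_{10}$.

If $V=V_1\perp V_2$, the images $K_1,K_2$ belong to (K2). They share a simple factor only in two situations:

- (α) up to order, $K_1=M_m$, only its factor $\mathrm{Sp}_2$ is shared, and $K_2$ is $\mathrm{SO}_3$ or $J\otimes\mathrm{Sp}_2$ with $J=1,T,\mathrm{Sp}_{2l}$;
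- (β) the derived group of $K$ is $\mathrm{Spin}_8$, $\mathrm{Spin}_7$ or $\mathrm{SL}_4$, acting on inequivalent blocks of dimensions $8+8$, $7+8$ or $6+8$.

**(K4) Planes** [Lu1, On]. Let $N\ge3$. If $K$ has an open orbit on the Grassmannian of all planes in $V$, then it is transitive on nondegenerate planes. In that case $K=G$, $G_2$ or $\mathrm{Spin}_7$.

**(K5) Symplectic modules** [Kac, GLMS]. The irreducible subgroups of $\mathrm{Sp}(V)$ finite on $\mathbb P(V)$ are $\mathrm{Sp}(V)$ and the irreducible groups $K_0$ of Theorem 1.2(a). Each of the latter has a nonconstant invariant.

**(K6) Irreducible groups of large dimension.** The following is read off from the tables of small modules [AVE], with a dimension count for tensor products. Let $n\ge5$ and $\dim K\ge\binom n2$. An irreducible $K\subset\mathrm{GL}_n$ has derived group $\mathrm{SL}_n$, $\mathrm{SO}_n$ or $\mathrm{Sp}_n$. An irreducible $K\subset\mathrm{SO}_{2n}$ is $\mathrm{SO}_{2n}$, $M_{n/2}$, $\mathrm{Spin}_9$, or a group in Theorem 1.5(4).

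## 6. Proofs of the main theorems

### 6.1. The symplectic group

*Proof of Theorem 1.2.* (a) Let $K$ be finite on $\mathbb P(V)$. Then $\dim V/\!\!/K\le1$. No irreducible submodule is repeated, since otherwise $\mathbb P(V)$ contains infinitely many disjoint stable subspaces.

A block $W\oplus W^*$ is also an orthogonal module, so (K2) shows that $K$ acts on it as $\mathrm{GL}_m$, $\mathrm{SL}_m$ ($m\ge3$) or $\mathrm{Sp}_{2m}\otimes\mathrm{SO}_2$. Irreducible blocks are given by (K5). At most one block has a nonconstant invariant, so $K$ acts on every other block $V_i$ as $\mathrm{Sp}(V_i)$.

Suppose that the factor $\mathrm{Sp}(V_i)$ acts nontrivially on a second block. That block is not isomorphic to $V_i$, so it is the block with an invariant. Pairing the two $\mathfrak{sp}(V_i)$-valued moment maps gives a second independent invariant, which is impossible. Thus $K$ has the stated form.

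Conversely, each $K_0$ is finite on its projective space, by (K5) or by elementary linear algebra. Each $\mathrm{Sp}(V_i)$ has two orbits on $V_i$, both stable under scalars. This proves (a).

By (3.2) and Corollary 2.2, a group finite on any $X$ occurs in (a). Consider the groups in (a) with one block, other than $\mathrm{Sp}_{2n}$, $\mathrm{GL}_n$, $\mathrm{SL}_n$, $S^3\mathrm{SL}_2$ and $\mathrm{Sp}_2\otimes\mathrm{SO}_3$. All are obstructed at $(2^4)$, by Lemma 3.1.

- For $\mathrm{Sp}_{2m}\otimes\mathrm{SO}_l$ with $m\ge2$, let $S$ be a maximal torus of $\mathrm{Sp}_{2m}$ and $Y=\mathbb P^{l-1}\times\mathbb P^{l-1}$. Then $\dim Y>\dim\mathrm{SO}_l$.
- For $\mathrm{Sp}_2\otimes\mathrm{SO}_4$ we have $\dim X_4(\mathbb C^8)=10>9$.
- This last pair arises on $V^S$ for $\mathrm{Sp}_2\otimes\mathrm{SO}_l$, $l>4$, with $S=\mathrm O_{l-4}$. It also arises for $\mathrm{Sp}_6$, $\mathrm{SL}_6$, $\mathrm{Spin}_{12}$, $E_7$, with $S=(\mathbb Z/2)^2$, $(\mathbb C^\times)^2$, $\mathrm{SL}_2^3$, $\mathrm{Spin}_8$. Here $S$ fixes the diagonal of the Jordan algebra in Freudenthal's construction.
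- The remaining groups are subgroups of these.

By (3.2), none of these groups occurs in (b) or (c).

(c) For $n=2$, $X$ is the full flag variety. For $n\ge3$, $K$ must be finite on $X_2(V)$, which has type $(3^2)$. If $V=V'\perp V''$ is a nontrivial stable decomposition, every plane in $V'$ is the projection of an isotropic plane. By (K4), either $\dim V'=2$ or $K$ acts on $V'$ as $\mathrm{Sp}(V')$. With (a), this shows that $K$ is spherical if there are several blocks.

For one block, Lemma 4.2 treats $\mathrm{SL}_n$. The group $\mathrm{Sp}_2\otimes\mathrm{SO}_3$ is excluded because $\dim X_2(\mathbb C^6)=7>6$.

(b) For $n=2$, the varieties $X_1(V)$ and $X_2(V)$ have the same Richardson orbit, and the only nonspherical group in (a) is $S^3\mathrm{SL}_2$. Together with Lemma 4.2 and Proposition 4.7, this settles the case of one block.

Otherwise $K=K'\times\mathrm{Sp}_{2b}$ with $b\ge1$ and $K'\subset\mathrm{Sp}_{2n'}$, and Lemma 4.1 applies. For $n'\ge3$, $K'$ must be finite on $X_{n'-1}$, so it is spherical by (c). For $n'\le2$, it must be spherical or $S^3\mathrm{SL}_2$. These conditions suffice by the same lemma. ∎

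### 6.2. Quadrics

*Proof of Theorem 1.3.* Let $C\subset V$ be the isotropic cone. Finiteness forces $\dim C/\!\!/K\le1$, that is, $\dim V/\!\!/K\le2$. Assume this inequality.

The vectors of $C$ outside the null cone form finitely many $K\times\mathbb C^\times$-orbits. Indeed, with two blocks, each corresponding fiber of $V\to V/\!\!/K$ lies in a product of two affine quadrics. With one block, it is a regular semisimple orbit of the isotropy group in (K3), since a nonzero isotropic vector of the Cartan plane lies on no wall. In both cases the fiber is the complexification of a principal orbit of the compact form, so it is a single $K$-orbit. It remains to study $K\times\mathbb C^\times$ on the null cone.

*Cohomogeneity one.* The $\mathrm{Sp}_{2m}$-orbits in $C\subset\mathbb C^{2m}\otimes\mathbb C^2$ are $\{0\}$, at most one orbit of rank two tensors, and the sets $(\mathbb C^{2m}\otimes\ell)\setminus0$ with $\ell\in\mathbb P^1$. This gives exception (1). All other groups in (K2) have finitely many orbits on $C$ even without scalars; for the spin groups see [Ig].

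*Two blocks.* Assume that (1) does not hold. The null cone is $C_1\times C_2$, so direct products are finite.

Suppose that only a central torus is shared. If $K_1=\mathrm{GL}_m$ with $m\ge3$, then $\mathrm{SL}_m\subset K$ is already finite on $C_1$. If $K_1=\mathrm{SO}_2$ and $K_2=\mathrm{Sp}_{2m}\otimes T$, the scalars are finite on $C_1$ and preserve each $\mathrm{Sp}_{2m}$-orbit in $C_2$. So $K$ is finite in both cases. The remaining case is (2), where a one-dimensional torus acts on a family of orbits parametrized by $\mathbb P^1\times\mathbb P^1$.

In situation (α), the description of the $\mathrm{Sp}_{2m}$-orbits reduces the question to $K_2$ acting on $\mathbb P^1\times\mathbb P(C_2)$. This action is finite, because $\mathrm{Sp}_2$ is finite on $\mathbb P^1\times\mathbb P^1$ and $T$ is finite on $\mathbb P^1$.

In situation (β), projectivize separately the nonzero irreducible components of a null vector. The result runs over a product of at most two flag varieties of $K$. By the Bruhat decomposition there are finitely many orbits, each containing a torus fixed point. At such a point the weights of the components are affinely independent. (For $\mathrm{SL}_4$ they are among $\varepsilon_a+\varepsilon_b,\varepsilon_i,-\varepsilon_j$ with $i\ne j$.) Hence the torus and the scalars realize all rescalings, and $K$ is finite.

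*One block, cohomogeneity two.* Isotropy groups of symmetric spaces are finite on the null cone [KR]. We turn to their subgroups in (K3).

For $\mathrm{SO}_2\otimes G_2$ and $\mathrm{SO}_2\otimes\mathrm{Spin}_7$, null vectors are pairs of isotropic vectors, which can be scaled separately. The quadric is a flag variety of $G_2$ or $\mathrm{Spin}_7$, so the Bruhat decomposition gives finiteness.

For $\mathrm{SL}_2\otimes\mathrm{SL}_m$ with $m\ge5$, any pair of maps $\mathbb C^2\to\mathbb C^m\to\mathbb C^2$ is fixed by a torus of $\mathrm{GL}_m$ with nontrivial determinant. So $K$ has the same orbits as the isotropy group.

The same holds on the null cone for $\mathrm{SL}_5$. A nilpotent $x\in\wedge^2\mathbb C^5\oplus\wedge^2(\mathbb C^5)^*\subset\mathfrak{so}_{10}$ has a Jordan block of odd size, since $4\nmid10$. For a normal $\mathfrak{sl}_2$-triple, the corresponding multiplicity space splits into two dual isotropic halves, according as the highest vector lies in $\mathbb C^5$ or its dual. Scaling these halves by $t^{\pm1}$ fixes $x$ and has nontrivial determinant on $\mathbb C^5$.

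For $\mathrm{SL}_2\otimes\mathrm{SL}_3$, take $S$ with weights $(1,-1)$ and $(2,0,-2)$. Then $X^S\supset\mathbb P^3$, while $\dim K^S/S=2$. For $\mathrm{SL}_2\otimes\mathrm{SL}_4$, take the diagonal $S=\mathrm{SL}_2$ acting on $\mathbb C^4=\mathbb C^2\oplus\mathbb C^2$. For $\mathrm{Spin}_{10}$, take $S=G_2$. In these two cases $K^S$ acts on $V^S$ as $\mathrm{Sp}_2\otimes1$, and Lemma 3.1 applies. ∎

### 6.3. Flag varieties with $\delta\ge2$

*Proof of Theorem 1.4.* By (3.2), a group finite on $X$ is finite on $X_1(V)$ and on $X_2(V)$. The latter has dimension $2N-7$.

No group with one block in (K3) is finite on $X_2(V)$. For the three infinite series, Lemma 3.1 reduces this to $\mathrm{SO}_2\otimes\mathrm{SO}_3$, $\mathrm{GL}_2\otimes\mathrm{GL}_2$ and $\mathrm{Sp}_4\otimes\mathrm{Sp}_4$. For $\mathrm{Sp}_6$ and $F_4$ it reduces to $(\mathrm{SL}_3,8)$, with $S$ the center of $\mathrm{GL}_3$ and the long root $\mathrm{SL}_3$ respectively. In these cases and all the others with $N\ge6$, we have $\dim K<2N-7$.

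Suppose that $K=H$ or $H\times\mathrm{SO}_1$ with $H$ in (K2). The group $\mathrm{Sp}_{2m}\otimes T$, $m\ge2$, is obstructed at $(2^4)$: take a maximal torus of $\mathrm{Sp}_{2m}$ and $Y=\mathbb P^1\times\mathbb P^1$. So it is excluded, along with $\mathrm{Sp}_{2m}\otimes1$. By (K1), a nonspherical $K$ then has $H=\mathrm{SL}_m$, $M_m$ or $\mathrm{Spin}_9$. Lemma 4.2 gives row 1.

By (3.1), the obstructions in Proposition 4.6(c) exclude exactly the types not listed in rows 8–10. In particular, $(4,4)$ excludes the types with $k=3$ and $s\ge2$. The listed types with $k\le3$ are finite by Proposition 4.6(a). The group $M_3$ is finite on $X_5(V)$ by Proposition 4.6(b) and Lemma 4.1, and types $(5)$, $(1,5)$, $(5,1)$ have the same Richardson orbit.

Finally, suppose that there are two blocks of dimension at least $2$. Projection maps $X_2(V)$ dominantly to the product of the Grassmannians of planes in $V_1$ and $V_2$. By (K4), each $K_i$ is $\mathrm{SO}(V_i)$, $G_2$ or $\mathrm{Spin}_7$.

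If $K\ne K_1\times K_2$, then these groups share a simple ideal $\mathfrak l$, since $N\ge6$. Project the unit bivectors of the two planes to $\mathfrak l$ and square their scalar product. This is a nonconstant rational invariant, a contradiction. Hence $K=K_1\times K_2$.

Rows 2–5 now follow from Proposition 4.5(a) and (3.1). For $G_2\times\mathrm{Spin}_7$, row 3 forces $\delta=2$, which means $k=2$ because $N=15$. By Lemma 4.3, $G_2\times G_2$ is obstructed at $(2^6)$ and $\mathrm{Spin}_7\times\mathrm{Spin}_7$ at $(2^8)$. With Proposition 4.5(b), this gives rows 6 and 7. ∎

### 6.4. Spinor varieties

Call $K'\subset\mathrm{SO}_{N'}$ *large* if it is finite on all $X_j$ with $N'-2j\le3$. For $N'\le4$ this means spherical. For $N'=5$ we use Theorem 1.2, and for $N'\ge6$ Theorem 1.4. The nonspherical large groups are thus
$$S^4\mathrm{SL}_2,\quad M_3,\quad M_2\times\mathrm{SO}_1,\quad G_2\times\mathrm{SO}_c\ (c=2\text{ or odd }c\ge3),\quad\mathrm{Spin}_7\times\mathrm{SO}_c\ (c\ge3).$$
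Every large group has at most two blocks. If $K$ is finite on a spinor variety, Lemma 4.1 shows that its image on any nondegenerate submodule of codimension at least $2$ is large.

*Proof of Theorem 1.5.* Lemma 4.1, Table 1 and Proposition 4.6(b) show that the groups in (1) and (2) are finite on both spinor varieties.

Suppose that $K=K'\times\mathrm{SO}_b$, $b\ge2$, is finite on one of them. Then $K'$ is large. Lemma 4.1 and Table 1 further require $b=2$ for $M_3$, $\min(b,c)\le2$ for $G_2\times\mathrm{SO}_c$, and $\min(b,c)\le3$ for $\mathrm{Spin}_7\times\mathrm{SO}_c$. So $K$ is in (1) or (2).

From now on $K$ has no direct factor $\mathrm{SO}_b$ with $b\ge2$. If there were four or more blocks, some three of them would span a submodule of codimension at least $2$, contradicting largeness.

*Case 1: one block.* We need $\dim K\ge\binom n2$, so (K6) applies. If $V=W\oplus W^*$ and the derived group is $\mathrm{SO}(W)$ or $\mathrm{Sp}(W)$, its maximal torus and $Y=\mathbb P^1\times\mathbb P^1$ give an obstruction at $(2^4)$. The other groups are settled by (K1), Lemma 4.2 and Propositions 4.6 and 4.7.

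*Case 2: three blocks.* Suppose that no block is trivial. The image on each pair of blocks is large, so it is a direct product with a full orthogonal factor. At most two blocks are planes, so $K$ itself is a direct product with such a factor. This was excluded.

If two blocks are trivial, the group on the third is large, so it is $\mathrm{GL}_m$, $\mathrm{SL}_m$, $\mathrm{Spin}_7$, $M_2$ or $M_3$. Lemma 4.2 excludes $\mathrm{SL}_m$. The others give groups in (1) and (2).

Suppose that exactly one block is trivial. Let $V_1$ and $V_2$ be the others, of even and odd dimension. Both groups $K_i\times\mathrm{SO}_1$ are large. Hence $K_1$ is $\mathrm{SO}(V_1)$, $\mathrm{GL}_m$, $\mathrm{Spin}_7$ or $M_2$, and $K_2$ is $\mathrm{SO}(V_2)$ or $G_2$.

By (3.2), $K$ is also finite on the quadric of $V_1\perp V_2$. So if it is not a direct product, (K3) leaves $M_2$ with $N=12$ and $\mathrm{Spin}_7$ with $N=16$. Both have dimension less than $\binom n2$. Thus $K=K_1\times G_2\times\mathrm{SO}_1$, and there are three possibilities.

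- For $K_1=M_2$ or $\mathrm{GL}_m$, $m\ge3$, Lemma 4.3 gives an obstruction at $(2^6)$.
- For $K_1=\mathrm{Spin}_7$, let $S$ be a maximal torus of a diagonal $G_2$. Both spinor varieties contain a fixed component $(\mathbb P^1)^4$, while $\dim K^S/S=3$.
- For $K_1=\mathrm{GL}_2$, every maximal isotropic subspace meets $\mathbb C^7$. Lemma 4.4 gives finiteness.

*Case 3: two blocks.* If one is trivial, $K$ is finite on the quadric of a block of odd dimension at least $9$. Then $K=\mathrm{SO}_{N-1}$ by (K2) and (K3), which was excluded. So $K_1$ and $K_2$ are both large. Neither is $M_3$, since by Lemma 4.1 the other would then be a direct factor $\mathrm{SO}_2$.

First let $K=K_1\times K_2$ with blocks of odd dimension. The group $G_2\times G_2$ is obstructed at $(2^6)$, and $S^4\mathrm{SL}_2\times S^4\mathrm{SL}_2$ has dimension $6<10$. For $G_2\times S^4\mathrm{SL}_2$, take a torus $S\subset G_2$ with $\dim(\mathbb C^7)^S=3$. Both spinor varieties have a fixed component $\mathbb P^1\times X_4(\mathbb C^8)$ of dimension $7$, while $\dim K^S/S=6$.

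Now let the blocks have even dimension. By Lemma 4.3, any product of two groups among $\mathrm{GL}_m$, $\mathrm{SL}_m$ ($m\ge2$) and $M_2$ is obstructed at $(2^4)$. So we may take $K_1=\mathrm{Spin}_7$.

- If $\dim V_2>8$, Lemma 4.3 gives an obstruction at $(2^8)$.
- If $\dim V_2<8$, Lemma 4.4 gives the groups in (3).
- If $\dim V_2=8$, Lemma 4.4 leaves only the graphs of anti-isometries $V_2\to V_1$. Each spinor variety contains one component of this set. Modulo $\mathrm{Spin}_7$, the two components are, up to finite covers, the unit spheres in the two half-spin modules of $\mathrm{Spin}(V_2)$. By triality, $K_2=\mathrm{GL}_4,\mathrm{Spin}_7,M_2$ is transitive on one sphere. On the other it acts as $\mathrm{SO}_6\times\mathrm{SO}_2$, $\mathrm{SO}_7\times\mathrm{SO}_1$, $\mathrm{SO}_5\times\mathrm{SO}_3$ respectively. This gives the products in (7).

Next suppose that $K_1$ and $K_2$ share a simple factor. Finiteness of $K_1\times K_2$ leaves four pairs.

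- For $(\mathrm{Spin}_7,\mathrm{Spin}_7)$ and $(\mathrm{GL}_4,\mathrm{SO}_6)$ we have $\dim K<\binom n2$.
- For $(\mathrm{SO}_n,\mathrm{SO}_n)$ we have $\dim K=\binom n2$. The stabilizer in $\mathfrak k$ of a graph is the fixed algebra of an automorphism of $\mathfrak{so}_n$, which is nonzero. So there is no open orbit.
- For $(M_2,\mathrm{SO}_4)$ take $S=\mathrm{Sp}_2\subset\mathrm{Sp}_4$. Then $\dim V^S=8$, and one half-spin module splits under $K^S$ into blocks of dimensions $4,3,1$. Triality and Theorem 1.3 give an obstruction at $(2^4)$.

It remains to consider a shared central torus. Then $K$ has codimension one in $L=\mathrm{GL}(W)\times\mathrm{SO}_2$, where $\dim W=n-1$. Its Lie algebra is the orthogonal complement in $\mathfrak l$ of a central element $\zeta=(p,q)$ with $pq\ne0$.

The group $L$ is finite on $X$. So $K$ fails to be finite exactly when $\zeta\perp\mathfrak l_y$ for some $y\in X$. Equivalently, some $x\in\overline{\mathcal N(X)}$ projects to $\zeta$. Write
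$$x=\begin{pmatrix}A&B\\-B^\top&D\end{pmatrix},\qquad A=\begin{pmatrix}p&\beta\\ \gamma&-p\end{pmatrix},\qquad D=\mathrm{diag}(q,-q),$$
with $\beta,\gamma$ skew. The equation $x^2=0$ gives $A^2=BB^\top$, $B^\top B=q^2$ and $AB=-BD$.

Since $A^2|_W=p^2+\beta\gamma$, the matrix $\beta\gamma$ has the eigenvalue $q^2-p^2$ once and $-p^2$ with multiplicity $n-2$. Nonzero eigenvalues of a product of two skew matrices have even multiplicity. Hence $n$ is even and $q=\pm p$; say $q=p$. Then $K=\mathrm S(\mathrm{GL}_{n-1}\times\mathrm{GL}_1)\subset\mathrm{SL}(W\oplus\mathbb Ce)$, where $De=pe$.

The plane $\operatorname{im}B=\operatorname{im}A^2$ is the sum of a line in $W$ and a line in $W^*$, on which $A$ acts by $p$ and $-p$. So $B$ maps $e$ into $W^*$ and the other eigenline of $D$ into $W$. Thus $x$ is orthogonal to $\mathfrak{sl}_n$ and has nonzero projection to the center of $\mathfrak{gl}_n$. It is therefore an obstruction for $\mathrm{SL}_n$. So this $K$ is finite on the same spinor variety as $\mathrm{SL}_n$, and all other $K$ are finite on both. This gives (5) and (6). ∎

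## Appendix A. Proofs of Propositions 4.5, 4.6 and 4.7

We check condition (c) of Theorem 2.1. Let $S\subset K$ be a torus, $d_\chi=\dim V_\chi$ and $z=\dim K^S/S$. Sums over $\chi$ run over pairs $\pm\chi\ne0$. Write a component of $X^S$ as $F=F_0\times\prod F_\chi$.

For a spinor variety,
$$\dim F\le\sum\lfloor d_\chi^2/4\rfloor+\binom{d_0/2}{2}.\tag{A.1}$$
For a Lagrangian Grassmannian the last term is $\binom{d_0/2+1}2$.

For an $S$-fixed orthogonal flag with largest subspace $U$, put $u_\chi=\dim U_\chi+\dim U_{-\chi}$ and $u_0=\dim U^S$. Then
$$\dim F\le\sum\bigl(u_\chi d_\chi-c(u_\chi)\bigr)+u_0d_0-c_0(u_0).\tag{A.2}$$
For type $(1,\dots,1)$ we take $c(u)=\binom{u+1}2$ and $c_0(u)=u(u+1)$. For type $(3)$ and $u=0,1,2,3$ we take $c=0,1,3,7$ and $c_0=0,2,7,15$.

### A.1. Proof of Proposition 4.5

The weights of $K_1=\mathrm{Spin}_7$ on $V_1$ are $\pm w_1,\dots,\pm w_4$. Those of $K_1=G_2$ are $0,\pm w_1,\pm w_2,\pm w_3$. In both cases $\sum w_i=0$.

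Call $S$ *ordinary* if no $w_i+w_j$ with $i\ne j$ vanishes on it. Then $K_1^S$ is the connected kernel of the character $\sum w_i$ of
$$\mathrm{SO}(V_1)^S=\prod\mathrm{GL}(V_{1,\chi})\times\mathrm{SO}(V_{1,0}).$$
This character is nontrivial on the center of each nontrivial factor. Up to symmetry, the other possibilities are as follows.

| Case | $K_1$ | $(w_i)$ | $\dim V_{1,\chi}$ | $\dim V_{1,0}$ | $\dim K_1^S$ |
|---|---|---|---|---|---|
| I | $\mathrm{Spin}_7$ | $(\alpha,-\alpha,\beta,-\beta)$ | $2,2$ | 0 | 5 |
| II | $\mathrm{Spin}_7$ | $(\alpha,-\alpha,0,0)$ | 2 | 4 | 7 |
| III | $\mathrm{Spin}_7$ | $(\alpha,-\alpha,\alpha,-\alpha)$ | 4 | 0 | 11 |
| IV | $G_2$ | $(\alpha,-\alpha,0)$ | 2 | 3 | 4 |
| V | either | zero | none | 8 or 7 | 21 or 14 |

In cases I, II and IV, $K_1^S$ maps onto each of the two factors of $\mathrm{SO}(V_1)^S$.

**(a)** If $S$ is ordinary, then $K^S$ and the scalars on the $V_\chi$ generate $(\mathrm{SO}(V_1)\times\mathrm{SO}_b)^S$. The group $\mathrm{SO}(V_1)\times\mathrm{SO}_b$ is spherical, so $K^S$ has an open orbit in $F$.

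Otherwise put $m_\chi=\dim V_{2,\chi}$, $b'=\dim V_{2,0}$, and
$$g_\chi=\dim F_\chi-m_\chi^2,\qquad g_0=\dim F_0-\tbinom{b'}2.$$
A weight not occurring in $V_1$ can be discarded: for $\chi\ne0$ it has $g_\chi\le-1$ and adds at most one to $\dim S$, while for $\chi=0$ it has $g_0\le0$. So in cases I–IV a failure of (c) requires the sum of the remaining $g$'s to exceed $3$, $6$, $10$, $3$ respectively.

Complete flags give the following upper bounds, which keep decreasing for larger arguments.

| $m_\chi$ or $b'$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $g_\chi$, $\dim V_{1,\chi}=2$ | 1 | 2 | 2 | 1 | −1 | −4 | −8 |
| $g_\chi$, $\dim V_{1,\chi}=4$ | 6 | 9 | 11 | 12 | 12 | 11 | 9 |
| $g_0$, $\dim V_{1,0}=3$ | 1 | 2 | 3 | 3 | 3 | 2 | 1 |
| $g_0$, $\dim V_{1,0}=4$ | 2 | 4 | 5 | 6 | 6 | 6 | 5 |

A factor attaining its bound has regular Richardson orbit, and one missing it by $1$ has subregular orbit. A failure of (c) therefore has the following consequences.

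- I: $g_\alpha=g_\beta=2$, so $b\ge4$ and $\lambda(F)\ge(3^4)$.
- II: either $g_0=6$, $g_\alpha\ge1$ and $\lambda(F)\ge(7,2,2)$; or $g_0=5$, $g_\alpha=2$, $b\ge4$ and $\lambda(F)\ge(5,3,3)$.
- III: $b\ge4$ and $\lambda(F)\ge(6,6)$.
- IV: either $g_0=3$, $g_\alpha\ge1$ and $\lambda(F)\ge(5,2,2)$; or $g_0=g_\alpha=2$, $b\ge3$ and $\lambda(F)\ge(3^3)$.

In each instance $\lambda(X)\ge\lambda(F)\ge\mu$.

In case V a failure means $g_0>\dim K_1$. Put $b_0=3$ for $\mathrm{Spin}_7$ and $b_0=2$ for $G_2$. If $b'\le b_0$, a failure requires $b'=b_0$ and complete flags in $V_0$, and then $\lambda(F)\ge\mu$. If $b'>b_0$ and $\lambda(X)\not\ge\mu$, then $\delta(F_0)\le b_0$ by (3.2). Hence
$$\dim F_0\le\max\bigl(b_0(d_0-b_0-1),\ (d_0^2+4d_0-9)/8\bigr).$$
This gives $g_0\le18$ for $\mathrm{Spin}_7$ and $g_0\le13$ for $G_2$, so (c) holds.

Conversely, complete flags in the weight spaces violate (c), and have type $\mu$, in the following four situations:

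- case I with $b=4$ and $m_\alpha=m_\beta=1$;
- case II with $b=b'=3$;
- case IV with $b=b'=2$;
- case IV with $b=3$ and $m_\alpha=b'=1$.

By Lemma 3.1 these obstructions persist when $b$ increases.

**(b)** Call a weight *active* if its number $u$ is positive. Let $Z_i$ be the image of $K_i^S$ on the active weight spaces, and let $p$ be the number of active pairs $\pm\chi\ne0$. Then $z\ge\dim Z_1+\dim Z_2-p$.

For $u=1,2,3$ we have $2\lfloor u^2/4\rfloor\le c(u)-1$. By (A.2) it is enough to prove, for each $i$ and with $d_\chi$ now denoting $\dim V_{i,\chi}$, that
$$\sum\bigl(u_\chi d_\chi-\lfloor u_\chi^2/4\rfloor\bigr)+u_0d_0-\tbinom{u_0+1}2\le\dim Z_i.\tag{A.3}$$
The terms are at most $d_\chi^2$ and $\binom{d_0}2$. So (A.3) holds if $Z_i$ is the full product of the active factors.

If $S$ is ordinary and $Z_i$ is smaller, then $Z_i$ has codimension one and all nontrivial factors are active. Equality in every term would give $d_\chi\le u_\chi$ for all $\chi\neq0$, and hence $\operatorname{rk}\mathrm{SO}(V_i)\le k$. This is false, so (A.3) holds.

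In cases I–IV the left side of (A.3) is at most $5,7,10,4$. In case V it is at most $18$ or $11$. None of these exceeds $\dim K_i^S$. ∎

### A.2. Proof of Proposition 4.6 for $M_m$

Write $V=W\otimes\mathbb C^2\oplus\mathbb C^\epsilon$. Let $\pm t$ be the weights of $S$ on $\mathbb C^2$ and put $n_\psi=\dim W_\psi$.

If $t\ne0$, divide the weights into *strings* $\pm\psi+2t\mathbb Z$. A string is *general* if it contains neither $0$ nor $t$. The weights in any collection of strings, together with $t$, have rank at most one more than the number of general strings in the collection.

**(a)** Let $t=0$. Then $d_\chi=2n_\chi$ and $d_0=2n_0+\epsilon$. We have
$$2un-n^2\le u^2,\qquad en_0-\dim\mathrm{Sp}(W_0)\le\tbinom e2.$$
Passing to the active weights as in A.1 gives
$$\dim F-z\le\sum_{u_\chi>0}\bigl(u_\chi^2-c(u_\chi)+1\bigr)+u_0(2u_0-1+\epsilon)-c_0(u_0)-3\le k-3\le0.$$

Let $t\ne0$. The coefficient of $n_\psi$ in (A.2) is $e_\psi=u_{\psi-t}+u_{\psi+t}$, except that $e_0=u_t$ and $e_t=2u_0+u_{2t}$. After subtracting the dimension of the corresponding factor of $K^S$, its contribution is at most $\lfloor e_\psi^2/4\rfloor$. For $\psi=0$ it is at most $\binom{e_0}2\le\lfloor e_0^2/4\rfloor+1$.

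A nonzero sequence $(v_j)_{j\in\mathbb Z}$ of nonnegative integers with sum at most $3$ satisfies
$$\sum_j\lfloor(v_j+v_{j+1})^2/4\rfloor\le\sum_jc(v_j)-1.$$
It suffices to check the segments $(1)$, $(2)$, $(3)$, $(1,1)$, $(2,1)$, $(1,1,1)$. This inequality disposes of the general strings and the string through $0$.

For the string through $t$, with $u=u_{2t}$, it remains to have
$$u_0^2+u_0u+\epsilon u_0\le c_0(u_0)+\min(u,1).$$
This fails only for $\epsilon=1$, $u_0=1$, $u=2$, and then by exactly one. In that case the preceding estimates are sharp only if $n_t=2$ and $n_{3t}=1$, which is impossible for $m=2$.

**(b)** Let $\epsilon\in\{0,2\}$. If $t=0$, then (A.1) gives $\dim F\le\dim\mathrm{Sp}(W)^S$, while $z=\dim\mathrm{Sp}(W)^S+3-\dim S$. So (c) of Theorem 2.1 holds for $m\le3$. For $m=4$ and $\epsilon=0$ it fails only when $S$ is a maximal torus of $\mathrm{Sp}(W)$ and $F=(\mathbb P^1)^4$. All such components are $K$-conjugate, so they lie in one spinor variety.

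If $t\ne0$, apply the inequality
$$\lfloor(n+n')^2/4\rfloor\le\tfrac12\bigl(n^2+n'^2-|n-n'|\bigr)$$
along each string. A general string contributes at most $\sum n_\psi^2-1$ to (A.1). The string through $0$ contributes at most $n_0^2/2+\sum n_\psi^2$. The string through $t$, together with $\dim F_0\le\binom{n_t+1}2$, contributes at most $\sum n_\psi^2$. Hence $\dim F\le z$.

**(c)** We apply Lemma 3.1. A maximal torus of $\mathrm{Sp}(W)$ and $Y=(\mathbb P^1)^4$ give $(2^8)$.

If $V_\chi=\mathbb C^3\otimes\mathbb C^2$, then $K^S$ acts on its flags through a group of dimension $11$. The flags with steps $(3,1,1,1)$ and $(2,2,2)$ form varieties of dimension $12$, giving $(4,4)$ and $(3^4)$.

For $\epsilon=1$ and $m\ge3$, take $n_t=2$, $n_{3t}=1$, and the other weights independent. Then $z=5$, and $Y=X_1(\mathbb C^5)\times\{\text{complete flags in }\mathbb C^3\}$ has dimension $6$. This gives $(3^3)$.

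For $\epsilon=1$ and $m=2$, take $n_t=2$. Then $z=4$, and $Y=\{\text{complete isotropic flags in }\mathbb C^5\}\times\mathbb P^1$ has dimension $5$. This gives $(5,2,2)$. ∎

### A.3. Proof of Proposition 4.6 for $\mathrm{Spin}_9$

The weights are $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. Two of them agree on $S$ exactly when a signed subsum of the $e_i$ vanishes. In the table, $a,b,c$ are nonzero and distinct up to sign. We list the numbers $d_\chi\ge2$, followed after a semicolon by $d_0$.

| $(e_1,\dots,e_4)$ | Dimensions | $z\ge$ |
|---|---|---|
| $(0,0,0,0)$ | $(\,;16)$ | 36 |
| $(0,0,0,a)$ | $(8;0)$ | 21 |
| $(0,0,a,a)$ | $(4;8)$ | 13 |
| $(0,0,a,b)$ | $(4,4;0)$ | 10 |
| $(0,a,a,a)$ | $(6,2;0)$ | 11 |
| $(0,a,a,2a)$ | $(4,2;4)$ | 7 |
| other $(0,a,a,b)$ | $(4,2,2;0)$ | 6 |
| $(0,a,b,a+b)$ | $(2,2,2;4)$ | 4 |
| other $(0,a,b,c)$ | $(2,2,2,2;0)$ | 3 |
| $(a,a,a,a)$ | $(4;6)$ | 15 |
| $(a,a,a,b)$ | at most $(4,3;2)$ | 8 |
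| $(a,a,b,b)$ | at most $(3,2;4)$ | 6 |
| $(a,a,b,c)$, no further vanishing subsum | $(2,2;0)$ | 3 |
| $(a,a,b,c)$, one further relation | $(3,2;0)$, $(2,2,2;0)$ or $(2,2;2)$ | 4 |
| $(a,a,b,c)$, two further relations | at most $(3,2,2;2)$ | 5 |

In the omitted case the $e_i$ are nonzero and distinct up to sign. Then all weight spaces have dimension at most $2$. Each pair $\pm\chi$ with $d_\chi=2$ comes from a three-term relation, and $d_0=2$ comes from a four-term relation. Two three-term relations force $e_3,e_4=e_1\pm e_2$, up to order and signs. A third is then impossible, and a four-term relation is independent of them. Each relation adds at most one to $\dim F$ in the varieties considered, and at least one to $z$. So $\dim F\le z$.

Now substitute the table in (A.2) for type $(3)$, and for type $(1,1)$ with $d_0$ increased by one. In every row $\dim F\le z$. This proves (a).

In (A.1) the only violation is $F=(\mathbb P^1)^4$ for $S=(\ker e_1)^0$. All such components are conjugate. This proves (b) and gives the obstruction at $(2^8)$.

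The row $(0,a,a,a)$ gives the obstruction at $(4,4)$ as in A.2. After adding a trivial line, the row $(0,a,b,a+b)$ gives a component $X_1(\mathbb C^5)\times\mathbb P^1\times\mathbb P^1$ of $X_3(V)^S$ of dimension $5>4$. This gives $(3^3)$. ∎

### A.4. Proof of Proposition 4.7

We list the tori with a multiple weight, in the notation of A.3.

| $K$ and its weights | Relation on $S$ | Dimensions | $z\ge$ |
|---|---|---|---|
| $\mathrm{Sp}_2\otimes\mathrm{SO}_3$: $\pm a,\ \pm a\pm b$ | $a=b=0$ | $(\,;6)$ | 6 |
| | $a=0$, or $b=0$ | $(2;2)$, or $(3;0)$ | 3 |
| | $b=a$, or $b=2a$ | $(\,;2)$, or $(2;0)$ | 1 |
| $\mathrm{SO}_5$: $0,0,\ \pm a,\ \pm b,\ \pm a\pm b$ | $a=b=0$ | $(\,;10)$ | 10 |
| | $b=0$, or $a=b$ | $(3;4)$, or $(2;4)$ | 3 |
| | $a=2b$ | $(2;2)$ | 1 |
| $\mathrm{Sp}_6$: $0,0,\ \pm e_i\pm e_j$ | $(0,0,0)$ | $(\,;14)$ | 21 |
| | $(a,0,0)$ | $(4;6)$ | 10 |
| | $(a,a,a)$ | $(3;8)$ | 8 |
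| | $(a,a,0)$ | $(4;4)$ | 6 |
| | $(2a,a,0)$, or $(a,a,3a)$ | $(3,2;2)$, or $(3,2;4)$ | 4 |
| | other $(a,b,0)$, or $(a,a,b)$ | $(2,2;2)$, or $(2,2;4)$ | 3 |

In every row (A.1) gives $\dim F\le z$.

One case remains for $\mathrm{Sp}_6$, in which a general real point of $\operatorname{Lie}S$ satisfies $e_1>e_2>e_3>0$. Here $d_0=2$, and weights coincide only through the relations $2e_2=e_1\pm e_3$ and $2e_3=e_1-e_2$. At most two of these hold, and any two are independent. Each adds at most one to (A.1), so again $\dim F\le z$. ∎
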